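\documentclass[acmsmall,nonacm]{acmart}
\usepackage{mathtools}
\usepackage{booktabs}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\qv}{\mathit{qv}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ass}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\abort}{\mathbf{abort}}
\newcommand{\rassign}{:=_{\$}}
\newcommand{\apply}{\mathrel{*\!\!=}}
\newcommand{\ifstm}{\mathbf{if}\ b\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \mathbf{end}}
\newcommand{\wstm}{\mathbf{while}\ b\ \mathbf{do}\ S\ \mathbf{end}}

\begin{document}

\title[A short proof for quantum Hoare logic with classical variables]{A short proof of soundness and completeness for quantum Hoare logic with classical variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

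\begin{abstract}
Feng and Ying introduced a Hoare logic for while programs with classical and quantum variables. Their main theorem states that it is sound and relatively complete for both partial and total correctness. We give a short, self-contained proof, starting from the operational semantics. The weakest precondition is defined as an absolutely convergent series over terminating runs, and partial correctness is treated as total correctness of assertions shifted by the identity. One fact about loops, that the tails of this series tend to zero, then proves both loop rules sound and supplies the ranking assertions needed for completeness. No complete partial orders, fixed-point theorems or syntactic unrollings are used. As in the original proof, completeness requires that weakest preconditions be assertions. We verify this for two natural classes of assertions, and show by a two-command program that the requirement cannot be omitted.
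\end{abstract}

\maketitle

\section{Introduction}

Quantum algorithms usually run under classical control. Measurement outcomes are stored in classical variables, and these variables determine what is done next. A method for verifying such algorithms must therefore handle both kinds of data.

Hoare logic~\cite{hoare} reduces the correctness of a program to that of its parts. Its rules are expected to be \emph{sound}, so that only true specifications are derivable. They should also be \emph{relatively complete} in the sense of Cook~\cite{cook}: every true specification is derivable, provided that true implications between assertions may be used freely and that the assertions can express weakest preconditions. Building on the quantum predicates of~\cite{dhondt}, Ying~\cite{ying11} obtained such a logic for purely quantum programs. Feng and Ying~\cite{fy} extended it to programs with classical variables and probabilistic assignments.

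The main result of~\cite{fy} is soundness and relative completeness for partial correctness (Theorem~5.1 there) and for total correctness (Theorem~5.3).\footnote{Numbered references to~\cite{fy} follow its arXiv version.} Its proof rests on about a dozen lemmas. States and assertions are organised into complete partial orders, and the denotation of a loop is shown to be the supremum of its unrollings. Two predicate transformers are then defined by recursion on programs and proved dual to the denotational semantics. Finally, loops receive four separate arguments, one for each direction of each theorem.

\textbf{Contribution of this paper}: We prove both theorems together, for the same language and the same rules, from three elementary lemmas. No result of~\cite{fy} is used in the proof. It keeps Cook's overall plan and simplifies the argument in the following ways.
\begin{enumerate}
\item \emph{One series}. The weakest precondition is defined directly as a sum over terminating runs. Its duality with the semantics is a rearrangement of that sum. No order-theoretic construction is needed.
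\item \emph{One notion of correctness}. The series also converges for postconditions that are not positive. Subtracting the identity from both assertions then turns partial correctness into total correctness, so the two theorems become the cases $c=1$ and $c=0$ of one statement.
\item \emph{One limit for loops}. The contribution of the runs with at least $n$ iterations tends to zero, being the tail of a convergent series. This proves both loop rules sound. The same tails are the ranking assertions in the completeness proof.
\end{enumerate}

One point about the statement needs care. In~\cite[Definition~4.13]{fy}, weakest (liberal) preconditions are taken to be assertions, and the completeness proofs there rely on this. We make it an explicit hypothesis, called \emph{expressiveness}, and prove completeness for every class of assertions that satisfies it. Soundness needs no such hypothesis. Expressiveness holds when assertions are arbitrary functions of the classical state, and also when each depends on finitely many variables. If the countable-image condition of~\cite[Definition~3.5]{fy} is imposed literally, however, expressiveness fails and completeness is false (Proposition~\ref{prop:counter}). The hypothesis therefore cannot be removed by any proof.

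Sec.~\ref{sec:prelim} fixes notation, and Sec.~\ref{sec:states} recalls states and assertions. Sec.~\ref{sec:lang} presents the language and proves the three lemmas. Sec.~\ref{sec:logic} gives the proof systems and proves the theorem. Sec.~\ref{sec:expr}, on which that proof does not depend, examines expressiveness, and Sec.~\ref{sec:concl} concludes.

\subsection{Related work}

The closest work is~\cite{fy}, from which the language, the semantics and the rules are taken, together with its predecessor~\cite{ying11}. Ranking assertions were carried over to nondeterministic quantum programs in~\cite{fengxu}. Recent calculi for continuous variables~\cite{yu} and for expected runtime~\cite{gehnen} treat more general settings, and also obtain the preconditions of loops as suprema of finite approximations. A variant logic with quantum arrays was proposed in~\cite{ying24}, and its soundness has been mechanised~\cite{qedia}.

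Shirobokov et al.~\cite{shirobokov} formalised the logic of~\cite{fy} in Lean, again through suprema of unrollings. They observed that the assertions of~\cite{fy} need not be closed under increasing suprema, and they work with finitely many classical variables and arbitrary predicates on them. Our counterexample shows that completeness itself is affected, even without loops. We have not seen this recorded.

The ingredients of our proof have precedents in the probabilistic literature. Linear transformers on bounded functions go back to Kozen~\cite{kozen}, and their operational reading is developed in~\cite{gretz}. Using signed expectations to obtain partial and total correctness from one transformer is an idea of McIver and Morgan~\cite{mciver}. The corresponding identity appears as~\cite[Lemma~4.16(1)]{fy}, although the two theorems are proved separately there. Our loop argument is an operator-valued form of the fact that the iterates of a potential under a Markov kernel tend to zero~\cite{kemeny}. A related criterion for lower bounds on probabilistic loops is given in~\cite{hark}. What we contribute is the proof obtained by combining these ideas.

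\section{Preliminaries}\label{sec:prelim}

All Hilbert spaces are finite-dimensional. For hermitian operators, $M\sle N$ means that $N-M$ is positive. This order is preserved under limits, and a decreasing sequence of positive operators converges to its infimum. If $-N\sle M\sle N$, then $\|M\|\leq\tr(N)$. The adjoint of a completely positive map $\Es$ is the completely positive map $\Es^\dag$ with $\tr(M\Es(\rho))=\tr(\Es^\dag(M)\rho)$. The map $\Es$ preserves the trace iff $\Es^\dag(I)=I$.

\section{Classical-quantum states and assertions}\label{sec:states}

There are countably many classical variables of each of the types Boolean and integer. Let $\Sigma$ be the set of their valuations, and write $\sigma[d/x]$ for $\sigma$ with $x$ set to $d$. Each quantum variable $q$ has a space $\Hs_q$, and $\Hs_V=\bigotimes_{q\in V}\Hs_q$ for a finite set $V$ of quantum variables. We write $\qv(\cdot)$ for the quantum variables of an object.

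A \emph{cq-state} over $V$ is a countably supported function $\Delta$ from $\Sigma$ to positive operators on $\Hs_V$ with $\tr(\Delta)\triangleq\sum_\sigma\tr(\Delta(\sigma))\leq1$. A \emph{cq-observable} over $V$ is a bounded function $X$ from $\Sigma$ to hermitian operators on $\Hs_V$. Sums, limits and the order $\sle$ on cq-observables are pointwise, and $\zero$ and $\one$ denote the constant functions $0$ and $I$. Put
\[
\Exp(\Delta\models X)\triangleq\sum_\sigma\tr\bigl(X(\sigma)\Delta(\sigma)\bigr).
\]
Testing on cq-states supported at one point shows that
\begin{equation}\label{eq:order}
X\sle Y\quad\text{iff}\quad\Exp(\Delta\models X)\leq\Exp(\Delta\models Y)\ \text{ for all }\Delta .
\end{equation}

For a Boolean expression $b$, let $[b]X$ be $X$ multiplied by the indicator function of $b$; this is written $b\wedge X$ in~\cite{fy}. A cq-observable can be \emph{padded} to a larger set of quantum variables by tensoring it with the identity. Padding preserves and reflects $\sle$. We apply it silently when comparing objects over different sets, so that our $\sle$ includes the pre-order $\lesssim$ of~\cite{fy}.

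\begin{definition}
An \emph{assertion} is a cq-observable $\Theta$ with $\zero\sle\Theta\sle\one$. A \emph{class of assertions} $\As$ consists of a set $\As_V$ of assertions over each $V$. It must contain $\zero$ and $\one$, and be closed under padding and under the maps $\Theta\mapsto[b]\Theta$.
\end{definition}

An example is the class $\As^{\mathrm{cq}}$ of~\cite[Definition~3.5]{fy}. It consists of the assertions with countable image in which the preimage of each value is definable by a first-order formula.

\section{The classical-quantum language}\label{sec:lang}

\subsection{Syntax}

Programs are generated by
\[
S::=A\mid\abort\mid S_0;S_1\mid\ifstm\mid\wstm ,
\]
where $A$ is one of the six \emph{atomic commands} in Table~\ref{tbl:atoms}. There $e$ is a classical expression, $g$ is a probability distribution on the domain of $x$, and $U$ is unitary. The measurement $\mathcal{M}=\{M_i\}$ has its outcomes in the domain of $x$ and satisfies $\sum_iM_i^\dag M_i=I$.

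The table describes each atomic command by countably many \emph{branches} $(f_i,\Es_i)$, where $f_i:\Sigma\to\Sigma$ and $\Es_i$ is completely positive. In all six cases $\sum_i\Es_i^\dag(I)=I$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
Command & Branches & $f_i(\sigma)$ & $\Es_i(\rho)$\\
\midrule
$\mathbf{skip}$ & one & $\sigma$ & $\rho$\\
$x:=e$ & one & $\sigma[\sigma(e)/x]$ & $\rho$\\
$x\rassign g$ & one per value $i$ of $x$ & $\sigma[i/x]$ & $g(i)\,\rho$\\
$x:=\mathbf{meas}\ \mathcal{M}[\bar q]$ & one per outcome $i$ & $\sigma[i/x]$ & $M_i\rho M_i^\dag$\\
$q:=0$ & one & $\sigma$ & $\sum_j|0\rangle_q\langle j|\,\rho\,|j\rangle_q\langle0|$\\
$\bar q\apply U$ & one & $\sigma$ & $U\rho U^\dag$\\
\bottomrule
\end{tabular}
\caption{Atomic commands. The operators $M_i$ and $U$ act on the variables $\bar q$.}
\label{tbl:atoms}
\end{table}

\subsection{Operational and denotational semantics}

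The transitions available from a configuration $\langle S,\sigma,\rho\rangle$ of~\cite{fy} do not depend on $\rho$. We therefore write $(S,\sigma)\xrightarrow{\Es}(S',\sigma')$ for the transition that takes $\langle S,\sigma,\rho\rangle$ to $\langle S',\sigma',\Es(\rho)\rangle$. With $E$ denoting termination, the rules are as follows.
\begin{itemize}
\item $(A,\sigma)\xrightarrow{\Es_i}(E,f_i(\sigma))$ for each branch $i$ of $A$. Neither $\abort$ nor $E$ has a transition.
\item Each transition $(S_0,\sigma)\xrightarrow{\Es}(S',\sigma')$ gives a transition $(S_0;S_1,\sigma)\xrightarrow{\Es}(S';S_1,\sigma')$, where $E;S_1$ is read as $S_1$.
\item $\ifstm$ moves to $S_1$ if $\sigma\models b$, and to $S_0$ otherwise.
\item The loop $R=\wstm$ moves to $S;R$ if $\sigma\models b$, and to $E$ otherwise.
\end{itemize}
The last two kinds of transition leave $\sigma$ unchanged and are labelled by the identity map. The transitions $t$ leaving any pair $(S,\sigma)$ are thus countable, and their labels satisfy
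\begin{equation}\label{eq:step}
\textstyle\sum_t\Es_t^\dag(I)\sle I .
\end{equation}

A \emph{run} $\pi$ of $S$ from $\sigma$ is a finite sequence of transitions from $(S,\sigma)$ to some $(E,\sigma_\pi)$. Let $\Es_\pi$ be the composite of its labels, and let $\Pi(S,\sigma)$ be the countable set of these runs. Fix $V\supseteq\qv(S)$. The denotational semantics adds up the results of all runs:
\[
\sem{S}(\Delta)(\sigma')\triangleq\sum_{\sigma}\ \sum_{\pi\in\Pi(S,\sigma),\ \sigma_\pi=\sigma'}\Es_\pi(\Delta(\sigma)).
\]
Our proof works with the same sum read backwards. For a cq-observable $X$, put
\begin{equation}\label{eq:W}
(W_SX)(\sigma)\triangleq\sum_{\pi\in\Pi(S,\sigma)}\Es_\pi^\dag\bigl(X(\sigma_\pi)\bigr).
\end{equation}

\begin{lemma}\label{lem:series}
The series~\eqref{eq:W} converges absolutely, and $W_S$ is a linear monotone map on cq-observables with $W_S\one\sle\one$. Moreover, $\sem{S}(\Delta)$ is a cq-state, and
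\begin{equation}\label{eq:dual}
\Exp(\sem{S}(\Delta)\models X)=\Exp(\Delta\models W_SX).
\end{equation}
\end{lemma}
\begin{proof}
The sum of $\Es_\pi^\dag(I)$ over the runs of length at most $n$ is below $I$, for every starting pair. This is clear if $n=0$ or the program is $E$. Otherwise, group the runs by their first transition $t$; the induction hypothesis bounds the sum by $\sum_t\Es_t^\dag(I)$, and~\eqref{eq:step} applies. Hence $\sum_\pi\Es_\pi^\dag(I)\sle I$. It follows that $\sum_\pi\tr(\Es_\pi(\rho))\leq\tr(\rho)$ for positive $\rho$, so $\sem{S}(\Delta)$ is a cq-state.

If $-m\one\sle X\sle m\one$, the term of~\eqref{eq:W} indexed by $\pi$ has norm at most $m\,\tr(\Es_\pi^\dag(I))$. These bounds sum to at most $m\dim\Hs_V$. Linearity and monotonicity hold term by term. Both sides of~\eqref{eq:dual} are rearrangements of $\sum_{\sigma,\pi}\tr\bigl(X(\sigma_\pi)\Es_\pi(\Delta(\sigma))\bigr)$, whose terms have absolute values summing to at most $m$.
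\end{proof}

\subsection{Correctness formulas and weakest preconditions}

From now on, fix $c\in\{0,1\}$. For assertions $\Theta$ and $\Psi$, write $\models_c\ass{\Theta}{S}{\Psi}$ if
\begin{equation}\label{eq:valid}
\Exp(\Delta\models\Theta)\leq\Exp(\sem{S}(\Delta)\models\Psi)+c\,\bigl(\tr(\Delta)-\tr(\sem{S}(\Delta))\bigr)
\end{equation}
for all $V\supseteq\qv(S,\Theta,\Psi)$ and all cq-states $\Delta$ over $V$. This is \emph{total correctness} when $c=0$ and \emph{partial correctness} when $c=1$. Define
\[
T_SX\triangleq c\one+W_S(X-c\one).
\]
Thus $T_S$ is $W_S$ with the origin moved to $c\one$. It is monotone, and $T_SX-T_SY=W_S(X-Y)$.

\begin{lemma}\label{lem:valid}
If $\Psi$ is an assertion, then so is $T_S\Psi$. Furthermore, $\models_c\ass{\Theta}{S}{\Psi}$ iff $\Theta\sle T_S\Psi$.
\end{lemma}
\begin{proof}
We have $T_S\Psi=W_S\Psi+c(\one-W_S\one)$ and $\zero\sle W_S\Psi\sle W_S\one\sle\one$, which gives the first claim. By~\eqref{eq:dual} and $\tr(\Delta)=\Exp(\Delta\models\one)$, the right-hand side of~\eqref{eq:valid} equals $\Exp(\Delta\models T_S\Psi)$. Now apply~\eqref{eq:order}. The choice of $V$ is immaterial: each $\Es_\pi$ acts only on $\qv(S)$, so $T_S$ commutes with padding.
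\end{proof}

So $T_S\Psi$ is the weakest precondition if $c=0$, and the weakest liberal precondition if $c=1$. The next lemma contains everything else we need to know about programs.

\begin{lemma}\label{lem:struct}
Let $R=\wstm$ and $L\triangleq[b]W_S$. For every cq-observable $X$,
\begin{enumerate}
\item $T_AX=\sum_i\Es_i^\dag(X\circ f_i)$ for atomic $A$, and $T_{\abort}X=c\one$;
\item $T_{S_0;S_1}X=T_{S_0}T_{S_1}X$;
\item $T_{\ifstm}X=[b]T_{S_1}X+[\neg b]T_{S_0}X$;
\item $T_RX=[\neg b]X+[b]T_ST_RX$;
\item $L^n(T_RX-c\one)\to\zero$ as $n\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $c=0$, so that $T=W$. By absolute convergence we may regroup~\eqref{eq:W} freely. The runs of $A$ are its branches, and $\abort$ has none, which gives (1). A run of $S_0;S_1$ splits uniquely into a run $\pi$ of $S_0$ and a run of $S_1$ from $\sigma_\pi$. Summing over the second part first gives (2). Removing the initial test from a run gives (3) and, together with (2), also (4).

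For (5), let $Y_n(\sigma)$ be the part of the series $(W_RX)(\sigma)$ that comes from runs with at least $n$ iterations of the body. A run with at least $n+1$ iterations consists of a successful test, a run of $S$, and a run of $R$ with at least $n$ iterations. Hence $Y_{n+1}=LY_n$, and so $Y_n=L^nW_RX$. Every run has finitely many iterations, so any finite set of terms is absent from $Y_n(\sigma)$ for large $n$. Absolute convergence now gives $Y_n(\sigma)\to0$.

For $c=1$, apply these statements to $X-\one$. This gives (5) directly. Adding $\one$ to both sides gives (1)--(4), since $\sum_i\Es_i^\dag(I)=I$ and $\one=[b]\one+[\neg b]\one$.
\end{proof}

\section{Hoare logic for cq-programs}\label{sec:logic}

\subsection{The proof systems}

Table~\ref{tbl:rules} shows the two proof systems of~\cite{fy}. The scheme (Atom) stands for their six axioms (Skip), (Assn), (Rassn), (Meas), (Init) and (Unit), which are recovered by inserting the rows of Table~\ref{tbl:atoms}; composition with $f_i$ is substitution. For $c=0$, the rules (Abort) and (While) are their (AbortT) and (WhileT).

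Given a class $\As$, we write $\vdash_c\ass{\Theta}{S}{\Psi}$ if the formula has a derivation that uses only assertions in $\As$. This includes the ranking assertions, which are defined as follows.

\begin{table}[t]
\renewcommand{\arraystretch}{2.4}
\begin{tabular}{lclc}
(Atom) & $\dfrac{\qv(A)\subseteq\qv(\Theta)}{\ass{\sum_i\Es_i^\dag(\Theta\circ f_i)}{A}{\Theta}}$ &
(Abort) & $\ass{c\one}{\abort}{\zero}$\\
(Seq) & $\dfrac{\ass{\Theta}{S_0}{\Xi}\quad\ass{\Xi}{S_1}{\Psi}}{\ass{\Theta}{S_0;S_1}{\Psi}}$ &
(Imp) & $\dfrac{\Theta\sle\Theta'\quad\ass{\Theta'}{S}{\Psi'}\quad\Psi'\sle\Psi}{\ass{\Theta}{S}{\Psi}}$\\
(If) & \multicolumn{3}{l}{$\dfrac{\ass{[b]\Theta}{S_1}{\Psi}\quad\ass{[\neg b]\Theta}{S_0}{\Psi}}{\ass{\Theta}{\ifstm}{\Psi}}$}\\
(While) & \multicolumn{3}{l}{$\dfrac{\ass{[b]\Theta}{S}{\Theta}\qquad\text{if $c=0$, the loop has $\Theta$-ranking assertions}}{\ass{\Theta}{\wstm}{[\neg b]\Theta}}$}
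\end{tabular}
\medskip
\caption{The proof systems for total ($c=0$) and partial ($c=1$) correctness.}
\label{tbl:rules}
\end{table}

\begin{definition}\label{def:rank}
Let $\Theta\in\As_V$. A decreasing sequence $(\Theta_n)_{n\geq0}$ in $\As_V$ is a sequence of \emph{$\Theta$-ranking assertions} for $\wstm$ if, with $L=[b]W_S$,
\begin{equation}\label{eq:rank}
\Theta\sle\Theta_0,\qquad L\Theta_n\sle\Theta_{n+1}\ \text{ for all }n,\qquad\Theta_n\to\zero .
\end{equation}
\end{definition}

In~\cite{fy} the last condition reads $\bigwedge_n\Theta_n=\zero$, and the middle one reads $\Exp(\sem{S}(\Delta|_b)\models\Theta_n)\leq\Exp(\Delta\models\Theta_{n+1})$ for all $\Delta$, where $\Delta|_b$ is the restriction of $\Delta$ to the states satisfying $b$. By~\eqref{eq:order} and~\eqref{eq:dual}, the two formulations agree.

\begin{definition}\label{def:expr}
A class $\As$ is \emph{expressive} (for $c$) if $T_S\Psi\in\As_V$ whenever $\Psi\in\As_V$ and $\qv(S)\subseteq V$.
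\end{definition}

\subsection{Soundness and completeness}

\begin{theorem}\label{thm:main}
Let $c\in\{0,1\}$, let $\As$ be a class of assertions, and let $\Theta,\Psi\in\As$. If $\vdash_c\ass{\Theta}{S}{\Psi}$, then $\models_c\ass{\Theta}{S}{\Psi}$. If $\As$ is expressive, the converse also holds.
\end{theorem}
\begin{proof}
Throughout, (1)--(5) refer to the clauses of Lemma~\ref{lem:struct}, and we use Lemma~\ref{lem:valid} to read validity as the inequality $\Theta\sle T_S\Psi$.

\emph{Soundness}: Pad all assertions in the derivation to one set $V$ containing all its quantum variables. We check that each rule preserves validity. The axioms are valid by (1). Rule (Imp) follows from monotonicity, and (Seq) from monotonicity and (2). For (If), multiply the two premises by $[b]$ and $[\neg b]$ respectively, add them, and use (3).

For (While), let $R=\wstm$, $L=[b]W_S$ and $\Xi=T_R([\neg b]\Theta)$. We must show that $\Theta\sle\Xi$. The premise and (4) give, respectively,
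\[
\Theta\sle[\neg b]\Theta+[b]T_S\Theta,\qquad\Xi=[\neg b]\Theta+[b]T_S\Xi .
\]
Subtracting, we get $\Theta-\Xi\sle L(\Theta-\Xi)$. Since $L$ is linear and monotone, for every $n$,
\[
\Theta-\Xi\ \sle\ L^n(\Theta-\Xi)\ =\ L^n(\Theta-c\one)-L^n(\Xi-c\one).
\]
The last term tends to $\zero$ by (5). The term $L^n(\Theta-c\one)$ is below $\zero$ if $c=1$, because $\Theta\sle\one$. If $c=0$, then by~\eqref{eq:rank} it is below $\Theta_n$, which tends to $\zero$. In both cases, letting $n\to\infty$ gives $\Theta\sle\Xi$.

\emph{Completeness}: Fix $V$ containing all quantum variables of the given formula. By (Imp), it suffices to derive $\ass{T_S\Psi}{S}{\Psi}$ for all $\Psi\in\As_V$ and all $S$ with $\qv(S)\subseteq V$. We use induction on $S$. Expressiveness ensures that all assertions below lie in $\As_V$.

By (1), the formula for an atomic command is (Atom), and the one for $\abort$ follows from (Abort) and (Imp). For $S_0;S_1$, apply (Seq) with the intermediate assertion $T_{S_1}\Psi$ and use (2). For a conditional with weakest precondition $\Theta$, clause (3) gives $[b]\Theta\sle T_{S_1}\Psi$ and $[\neg b]\Theta\sle T_{S_0}\Psi$. The induction hypothesis and (Imp) then yield the premises of (If).

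For $R=\wstm$, take $\Theta=T_R\Psi$ as the invariant. By (4),
\[
[b]\Theta=[b]T_S\Theta\sle T_S\Theta,\qquad[\neg b]\Theta=[\neg b]\Psi\sle\Psi .
\]
The first inequality, the induction hypothesis and (Imp) give $\vdash_c\ass{[b]\Theta}{S}{\Theta}$. If $c=0$, put $\Theta_n=L^n\Theta$, where $L=[b]W_S=[b]T_S$. This sequence decreases because $L\Theta=[b]\Theta\sle\Theta$, and it tends to $\zero$ by (5). The other two conditions in~\eqref{eq:rank} hold with equality. So in both cases (While) gives $\vdash_c\ass{\Theta}{R}{[\neg b]\Theta}$, and (Imp) with the second inequality completes the derivation.
\end{proof}

\section{Expressiveness of assertions}\label{sec:expr}

Let $\As^{\mathrm{all}}$ be the class of all assertions, and let $\As^{\mathrm{fin}}$ be the class of those that depend on only finitely many classical variables.

\begin{proposition}\label{prop:classes}
The classes $\As^{\mathrm{all}}$ and $\As^{\mathrm{fin}}$ are expressive for both values of $c$. Hence both proof systems are sound and complete over each of them.
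\end{proposition}
\begin{proof}
For $\As^{\mathrm{all}}$ this is the first claim of Lemma~\ref{lem:valid}. For $\As^{\mathrm{fin}}$, let $F$ be a finite set containing the classical variables of $S$ and those on which $\Psi$ depends. The runs of $S$ from two states that agree on $F$ correspond one to one. Corresponding runs have the same labels and end in states that agree on $F$. By~\eqref{eq:W}, $T_S\Psi$ depends only on $F$.
\end{proof}

In particular, every true formula whose pre- and postcondition lie in $\As^{\mathrm{cq}}$ is derivable if arbitrary assertions are allowed in intermediate steps. Moreover, $\As^{\mathrm{fin}}\subseteq\As^{\mathrm{cq}}$ when the first-order language can define every finitary relation on the data domains. In that case, true formulas over $\As^{\mathrm{fin}}$ have derivations inside $\As^{\mathrm{cq}}$. For $\As^{\mathrm{cq}}$ as a whole, however, enriching the language does not help.

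\begin{proposition}\label{prop:counter}
Over $\As^{\mathrm{cq}}$, neither system of Table~\ref{tbl:rules} is complete, for any first-order language containing equality, the integer numerals and $\leq$.
\end{proposition}
\begin{proof}
Let $x$ be an integer variable and let $z,y_1,y_2,\ldots$ be Boolean variables. Put $s_n(\sigma)=1$ if $\sigma(z)=\sigma(y_n)$, and $s_n(\sigma)=-1$ otherwise. Define the scalar assertion
\[
\Psi(\sigma)\triangleq\begin{cases}\frac12+2^{-n}s_n(\sigma)&\text{if }\sigma(x)=n\geq1,\\[2pt] \frac12&\text{if }\sigma(x)\leq0.\end{cases}
\]
Its level sets are defined by $x\leq0$, by $x=n\wedge z=y_n$, and by $x=n\wedge z\neq y_n$. So $\Psi\in\As^{\mathrm{cq}}$.

Let $S_0$ assign a uniformly random Boolean value to $z$, and let $S_1$ be $x\rassign g$ with $g(n)=2^{-n}$ for $n\geq1$. For both values of $c$,
\[
\Phi\triangleq T_{S_1}\Psi=\frac12+\sum_{n\geq1}4^{-n}s_n .
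\]
Different sign sequences give different sums, so $\Phi$ has uncountable image. Negating $z$ reverses every sign, so $T_{S_0}\Phi=\frac12\one$. Thus $\models_c\ass{\frac12\one}{S_0;S_1}{\Psi}$.

A derivation of this formula must end with (Seq), followed by zero or more applications of (Imp). By soundness, the intermediate assertion $\Xi$ of that (Seq) step satisfies $\frac12\one\sle T_{S_0}\Xi$ and $\Xi\sle\Phi$. Since $S_0$ leaves each state unchanged with probability $\frac12$,
\[
\zero\ \sle\ \tfrac12(\Phi-\Xi)\ \sle\ W_{S_0}(\Phi-\Xi)\ =\ \tfrac12\one-T_{S_0}\Xi\ \sle\ \zero .
\]
So $\Xi$ equals $\Phi$ up to padding, and therefore does not belong to $\As^{\mathrm{cq}}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We derived soundness and relative completeness of the logic of Feng and Ying, for partial and total correctness together, from the absolute convergence of one series over runs. The proof asks little of the assertions beyond closure under weakest preconditions, and the class originally proposed must be adjusted for this closure to hold. A natural next step is to find an expressive class with a finite syntax, as was done for probabilistic programs in~\cite{batz}. Theorem~\ref{thm:main} would apply to such a class without change.

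\end{document}
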